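\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage[totalwidth=480pt, totalheight=680pt]{geometry}

\title{Weakly \'etale algebras and purity of the ramification locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcounter{theorem}
\newtheorem{thm}[theorem]{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\ord}{ord}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\stacks}[1]{\cite[\href{https://stacks.math.columbia.edu/tag/#1}{Tag #1}]{stacks-project}}

\begin{document}

\maketitle

\begin{abstract}
We determine the excellent rings over which every weakly \'etale algebra is ind-\'etale. Henselian components aside, they are the geometrically unibranch rings whose normalization satisfies a strong form of Zariski--Nagata purity: the \'etale locus of every finite normal cover is affine. For a normal complex surface this is equivalent to smoothness, while an ordinary double point satisfies it exactly in dimension at least four. We also show that Gabber's comparison of weakly \'etale and ind-\'etale maps becomes false if the ind-\'etale cover in its statement is required to be \'etale.
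\end{abstract}

\section{Introduction}

Let $X$ be a normal Noetherian scheme. Call $X$ \emph{strongly pure} if, whenever $Y \to X$ is finite and generically \'etale with $Y$ normal, the largest open subscheme of $Y$ which is \'etale over $X$ is affine over $X$. A Noetherian scheme with finite normalization will be called strongly pure if it is geometrically unibranch and its normalization is strongly pure. Call an irreducible component of a scheme \emph{Henselian} if, with its reduced structure, it is the spectrum of a Henselian local ring.

\begin{thm}
\label{thm-main}
Let $A$ be a Noetherian ring with finite normalization, for example a normal or an excellent ring. Let $X' \subset X = \Spec(A)$ be the union of the irreducible components which are not Henselian, and let $Z$ be the set of closed points of the Henselian ones. Then every weakly \'etale $A$-algebra is ind-\'etale if and only if $X'$ and $X \setminus Z$ are strongly pure.
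\end{thm}

If $A$ is essentially of finite type over a field or over $\mathbf{Z}$, the only Henselian components are isolated points, and the condition is that $X$ be strongly pure. If $A$ is Henselian local, the condition is that the punctured spectrum be strongly pure.

A ring map $A \to B$ is weakly \'etale if both $A \to B$ and $B \otimes_A B \to B$ are flat. Bhatt and Scholze \cite{BS} built the pro-\'etale site from these maps. Ind-\'etale maps are weakly \'etale, and the converse is known to fail over a reducible curve \stacks{09AP}. De Jong and Olander proved the converse over excellent regular domains containing a field \cite[Theorem 3]{dJO}, using the strong purity of such rings \stacks{0ECD}. Strong purity of regular schemes was conjectured in \cite[21.12.14]{EGA}, and Zelich recently proved it for all excellent regular schemes \cite[Theorem 4.1]{Zelich}. For normal $A$, the ``if'' direction of Theorem \ref{thm-main} is a variant of the argument of de Jong and Olander. The main point is the other direction, which says that the purity theorem they use is equivalent to their conclusion. We know of no earlier example of a weakly \'etale algebra over a normal ring which is not ind-\'etale. The examples we construct have a stronger property.

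\begin{thm}
\label{thm-local}
Let $A$ be a normal Noetherian ring over which some weakly \'etale algebra is not ind-\'etale. Then there is a weakly \'etale $A$-algebra $B$, which is a normal domain, such that no faithfully flat \'etale $B$-algebra is ind-\'etale over $A$.
\end{thm}

By a theorem of Gabber \cite[Theorem 2.3.4]{BS}, every weakly \'etale $A$-algebra $B$ has a faithfully flat ind-\'etale extension which is ind-\'etale over $A$. Theorem \ref{thm-local} shows that an infinite extension is really needed there: weakly \'etale maps are not ind-\'etale even locally for the \'etale topology on the source.

\begin{thm}
\label{thm-examples}
\begin{enumerate}
\item Let $A$ be a normal domain of finite type over $\mathbf{C}$ which has dimension two or has only finite quotient singularities. Then every weakly \'etale $A$-algebra is ind-\'etale if and only if $A$ is smooth.
\item Let $A = \mathbf{C}[x_0, \ldots, x_n]/(x_0^2 + \cdots + x_n^2)$ with $n \geq 1$. Then every weakly \'etale $A$-algebra is ind-\'etale if and only if $n \geq 4$.
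\end{enumerate}
\end{thm}

Thus normality is not sufficient and regularity is not necessary. The second part rests on a purity theorem for quadric cones, which we prove using differential operators. Finally, de Jong and Olander found a weakly \'etale algebra which does not lift along a surjection \cite[Corollary 17]{dJO}. For quotients of excellent regular rings, Corollary \ref{corollary-lift} says exactly when this can happen.

\section{Formal properties}

We say a ring $A$ \emph{satisfies} (E) if every weakly \'etale $A$-algebra is ind-\'etale. The normalization of a Noetherian scheme means that of its reduction. An \emph{\'etale neighbourhood} of a local ring is the localization of an \'etale algebra at a prime over the maximal ideal. We use the following facts.
\begin{enumerate}
\item[(a)] An $A$-algebra map between weakly \'etale (resp.\ ind-\'etale) $A$-algebras is weakly \'etale (resp.\ ind-\'etale) \cite[Proposition 2.3.3]{BS}. Hence (E) passes from $A$ to any ind-\'etale $A$-algebra. Being weakly \'etale can be checked on local rings \stacks{094Q}.
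\item[(b)] A weakly \'etale algebra over a field is a filtered union of finite \'etale algebras \stacks{0CKR}. If $A$ is a normal domain with fraction field $K$ and $B$ is weakly \'etale over $A$, then $B$ is integrally closed in $B \otimes_A K$ \stacks{092W}. Weakly \'etale maps induce isomorphisms on strict Henselizations, by Olivier's theorem \stacks{092Z}.
\item[(c)] If $B$ is a weakly \'etale $A$-algebra and $(R, I)$ is a Henselian pair over $A$, then every $A$-algebra map $B \to R/I$ lifts uniquely to $R$ \cite[Theorem 1]{dJO}.
\item[(d)] A Noetherian semi-local ring is a product of Henselian local rings if and only if every domain finite over it is local. In particular this property descends along finite injective ring maps.
\end{enumerate}
Recall also that $B$ is ind-\'etale over $A$ if and only if every map to $B$ from a finitely presented $A$-algebra factors through an \'etale $A$-algebra.

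\begin{lemma}
\label{lemma-components}
To check that $A$ satisfies (E), it suffices to consider weakly \'etale algebras with connected spectrum.
\end{lemma}

\begin{proof}
Let $B$ be weakly \'etale and let $C \to B$ be a map with $C$ finitely presented. A connected component $T$ of $\Spec(B)$ is the spectrum of the weakly \'etale algebra $B_T = \colim Be$, where $e$ runs over the idempotents with $T \subset D(e)$. If $C \to B_T$ factors through an \'etale algebra, then by finite presentation so does $C \to Be$ for one such $e$. Finitely many of these $D(e)$ cover $\Spec(B)$. Shrink them to be disjoint and take the product of the \'etale algebras.
\end{proof}

\begin{lemma}
\label{lemma-invariance}
Let $Y' \to Y$ be a finite universal homeomorphism of separated Noetherian schemes. Base change is an equivalence from the category of affine schemes weakly \'etale over $Y$ to the corresponding category for $Y'$. It matches the \'etale objects, and hence also their cofiltered limits.
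\end{lemma}

\begin{proof}
A $Y$-scheme is affine if and only if its base change to $Y'$ is, by Chevalley's theorem \stacks{05YU}. So it suffices to prove the statement for affine weakly \'etale morphisms, and we may assume $Y' \to Y$ comes from a ring map $A \to A'$. A finite ring map with nilpotent kernel is of effective descent for weakly \'etale algebras and for \'etale algebras \cite[Theorem 3.4.37]{GR}. The multiplication maps from $A' \otimes_A A'$ and $A' \otimes_A A' \otimes_A A'$ to $A'$ have nilpotent kernels. Hence by (c) every weakly \'etale $A'$-algebra carries a unique descent datum, and all maps respect these data.
\end{proof}

\begin{lemma}
\label{lemma-gluing}
Let $I_1, I_2$ be ideals of a Noetherian ring $A$ with $I_1 \cap I_2 = 0$. Put $A_i = A/I_i$ and $A_0 = A/(I_1 + I_2)$. Giving a weakly \'etale $A$-algebra $B$ is equivalent to giving weakly \'etale $A_i$-algebras $B_i$, $i = 1, 2$, and an isomorphism $B_1 \otimes A_0 \cong B_2 \otimes A_0$. Moreover $B$ is \'etale if $B_1$ and $B_2$ are.
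\end{lemma}

\begin{proof}
By \cite[Th\'eor\`eme 2.2]{Ferrand} the corresponding equivalence holds for flat modules, and a module is flat if and only if its reductions modulo the two ideals are flat. The first assertion follows by applying this to $B$ as a module over $A$ and over $B \otimes_A B$. If a subalgebra $C \subset B$ surjects onto $B_1$ and $B_2$, then $B = C + I_1(C + I_2B) = C$. So $B$ is of finite type if $B_1$ and $B_2$ are.
\end{proof}

\begin{lemma}
\label{lemma-irreducible}
Let $S$ be a quasi-compact and quasi-separated scheme which is weakly \'etale over a geometrically unibranch Noetherian scheme. Then the connected components of $S$ are irreducible.
\end{lemma}

\begin{proof}
Passing to the normalization of the base does not change the topology of $S$, so we may assume the base is normal and integral. By flatness the generic points of $S$ lie in the generic fibre. By (b) this fibre is profinite, and its idempotents extend to $S$. Hence distinct generic points lie in distinct connected components.
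\end{proof}

\section{\'Etale loci}

Let $A$ be a normal Noetherian domain with fraction field $K$. For a finite \'etale $K$-algebra $L$, let $A_L$ be the integral closure of $A$ in $L$. It is finite over $A$. Let $W_L \subset \Spec(A_L)$ be the locus where $A \to A_L$ is \'etale. Thus $A$ is strongly pure if and only if every $W_L$ is affine. By Zariski's main theorem, a separated \'etale $A$-scheme of finite type with generic fibre $\Spec(L)$ is an open subscheme of $W_L$.

The formation of $A_L$ and $W_L$ commutes with ind-\'etale base change. Using \stacks{01Z6} we see that a scheme is strongly pure if and only if its local rings are. By faithfully flat descent, if a normal local ring is not strongly pure then neither is any of its \'etale neighbourhoods.

The next lemma is a special case of \cite[Lemma 16]{dJO}.

\begin{lemma}
\label{lemma-lands}
If $B$ is weakly \'etale over $A$, then any $A$-algebra map $A_L \to B$ sends $\Spec(B)$ into $W_L$. In particular a map $L \to M$ of finite \'etale $K$-algebras induces a morphism $W_M \to W_L$.
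\end{lemma}

\begin{proof}
A geometric point of $\Spec(B)$ gives maps of strict Henselizations $A^{sh} \to A_L^{sh} \to B^{sh}$ whose composition is an isomorphism by (b). The middle ring is a domain which is finite over $A^{sh}$. The kernel of the second map is a prime over $0$, hence is zero. So $A^{sh} = A_L^{sh}$.
\end{proof}

\begin{lemma}
\label{lemma-kummer}
Let $f \in K^\times$. Let $\ell$ be a positive integer, invertible in $A$, with $\ell > |\ord_P(f)|$ for every height one prime $P$. Put $L = K[T]/(T^\ell - f)$. Then $W_L$ is the inverse image of the open subset of $\Spec(A)$ on which $f$ is a unit.
\end{lemma}

\begin{proof}
Over that open subset $A_L$ is finite \'etale. Suppose $f$ is not a unit at the image of a point $z \in W_L$. Then some prime divisor $P$ through this image has $\ord_P(f) \neq 0$. By flatness $P$ lifts to a point of $W_L$. As this point is unramified over $P$, we find that $\ell$ divides $\ord_P(f)$, a contradiction.
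\end{proof}

For a finite separable field extension $L/K$ and a finite subset $\Sigma \subset L$, let $U_\Sigma \subset W_L$ be the open subscheme on which all elements of $\Sigma$ are regular.

\begin{lemma}
\label{lemma-divisor}
If $A$ is strongly pure, then $U_\Sigma$ is affine.
\end{lemma}

\begin{proof}
The scheme $W = W_L$ is affine and normal, and $D = W \setminus U_\Sigma$ is a union of prime divisors. Put $H = \Gamma(U_\Sigma, \cO)$. The morphism $\Spec(H) \to W$ is an isomorphism over $U_\Sigma$, so we have to show that no prime $\mathfrak{n} \subset H$ lies over a point $w \in D$. Suppose one does. By the approximation theorem for Krull domains there is $f \in L$ with simple poles along the components of $D$ and no other poles on $W$. Then $f \in H$. Replacing $f$ by $f + 1$ if necessary, we may assume $f \notin \mathfrak{n}$.

Let $U \subset \Spec(\cO_{W,w})$ be the open subset on which $f$ is a unit. Put $M = L[T]/(T^\ell - f)$ for a large $\ell$ invertible in $\cO_{W,w}$. By Lemma \ref{lemma-kummer} the affine scheme $W_M \times_W \Spec(\cO_{W,w})$ is finite and surjective over $U$. Hence $U$ is affine. Its ring of functions is $H[1/f] \otimes \cO_{W,w}$, and $\mathfrak{n}$ gives a prime of this ring over $w$. This is absurd since $w \notin U$.
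\end{proof}

It follows that our definition of strong purity is equivalent to the form in which it appears in \stacks{0ECD}.

\begin{corollary}
\label{corollary-finite-type}
Let $X$ be normal and strongly pure. Let $Y \to X$ be generically \'etale and of finite type, with $Y$ normal and with \'etale locus $V \subset Y$. Then $V \to Y$ is affine. In particular, if $Y \to X$ is \'etale in codimension one then it is \'etale.
\end{corollary}

\begin{proof}
We may assume $X = \Spec(A)$ and $Y = \Spec(A[\Sigma])$ are integral, with $\Sigma$ a finite subset of the function field $L$ of $Y$. Then $V \subset U_\Sigma$ inside $W_L$. Conversely $U_\Sigma \to Y$ is an open immersion by Zariski's main theorem, so $V = U_\Sigma$ is affine. The last statement holds because the complement of a dense affine open has pure codimension one.
\end{proof}

\begin{prop}
\label{prop-normal}
Let $I \subset A$ be an ideal such that $\Spec(A) \setminus V(I)$ is strongly pure. Then every weakly \'etale $A$-algebra $B$ with $IB = B$ is ind-\'etale.
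\end{prop}

\begin{proof}
By the proof of Lemma \ref{lemma-components} we may assume $\Spec(B)$ is connected. By Lemma \ref{lemma-irreducible} and (b), $B$ is then a domain whose fraction field is separable algebraic over $K$. Write $1 = \sum x_i b_i$ with nonzero $x_i \in I$ and $b_i \in B$. Let $\Sigma \subset B$ be a finite set containing the $b_i$, and put $L = K(\Sigma)$. We have $A_L \subset B$ by (b), so Lemma \ref{lemma-lands} gives a morphism $\Spec(B) \to W_L$. It is flat by (a). If it sends $\mathfrak{q}$ to $w$, then $B_{\mathfrak{q}} \cap L = \cO_{W_L, w}$ by faithful flatness. Hence it factors through $U_\Sigma$, and $\Sigma \subset \Gamma(U_\Sigma, \cO) \subset B$.

The $x_i$ generate the unit ideal of $\Gamma(U_\Sigma, \cO)$, and the opens $U_\Sigma[1/x_i]$ are affine by Lemma \ref{lemma-divisor}. So $U_\Sigma$ is affine. We have shown that every finite subset of $B$ lies in an \'etale subalgebra.
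\end{proof}

\begin{proof}[Proof of the ``if'' direction of Theorem \ref{thm-main}]
We may assume $X$ is connected and, by Lemma \ref{lemma-invariance}, reduced. Write $X' = \Spec(A')$, and let $X_h = \Spec(A_h)$ be the reduced union of the Henselian components. By (d), $X_h$ is a disjoint union of Henselian local schemes whose set of closed points is $Z$. Since $X \setminus Z$ is unibranch, $X' \cap X_h \subset Z$ and $X_h \setminus Z$ is open in $X$.

Let $B$ be weakly \'etale over $A$ with $S = \Spec(B)$ connected. Suppose first that $S$ maps into $X \setminus Z$. Proposition \ref{prop-normal}, applied to the normalization of $X$, shows that the pullback of $S$ to the normalization of $X \setminus Z$ is a cofiltered limit of affine \'etale schemes. By Lemma \ref{lemma-invariance} with $Y = X \setminus Z$, the algebra $B$ is ind-\'etale. The same argument shows that $A'$ satisfies (E). From now on we assume the fibre $S_Z$ is nonempty.

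\underline{Step 1.} The scheme $S_h = S \times_X X_h$ is a cofiltered limit of finite \'etale $X_h$-schemes.

By (b), $S_Z$ is a limit of finite \'etale $Z$-schemes. So it lifts to a limit $P$ of finite \'etale $X_h$-schemes. The pair $(P, S_Z)$ is Henselian, and (c) gives a morphism $P \to S_h$ extending the identity of $S_Z$. This morphism is integral and flat, so its image $\Omega$ is closed and stable under generalization.

Suppose $s \in S_h \setminus \Omega$. Then $s$ lies in the quasi-compact open $S^\circ \subset S$ over $X_h \setminus Z$. The connected component of $s$ in $S^\circ$ is irreducible by Lemma \ref{lemma-irreducible}, so it does not meet $\Omega$. By quasi-compactness there is an open and closed subset $D \subset S^\circ$ which contains $s$ and does not meet $\Omega$. No point of $D$ specializes to $S_Z \subset \Omega$. Hence the quasi-compact open $D$ is stable under specialization in $S$, and is therefore closed. This contradicts the connectedness of $S$.

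So $P \to S_h$ is surjective. Then $S_h \to X_h$ is affine and universally closed, hence integral, and the pair $(S_h, S_Z)$ is Henselian. Now (c) provides an inverse to $P \to S_h$.

\underline{Step 2.} Gluing.

If $X' = \emptyset$ we are done. Otherwise the scheme $X' \cap X_h = \Spec(A_0)$ has underlying set $Z$, as $X$ is connected. Write $B \otimes_A A' = \colim E'_i$ with $E'_i$ \'etale over $A'$. The finite \'etale $A_0$-algebras $E'_i \otimes A_0$ lift functorially to finite \'etale $A_h$-algebras, and by Step 1 the colimit of the lifts is $B \otimes_A A_h$. By Lemma \ref{lemma-gluing} the two systems glue to a system of \'etale $A$-algebras with colimit $B$.
\end{proof}

\section{Valuations on non-Henselian rings}

Let $R$ be a local domain with fraction field $K$. We call a surjective valuation $v : K^\times \to \mathbf{Z}$ \emph{free} if $v(R^\times) \neq 0$, and we write $K_v$ for the completion. If $R \subset R_1$ is a local inclusion of domains which is finite on fraction fields, then the extensions of a free valuation are free for $R_1$. The arguments of this section go back to F.~K.~Schmidt's theorem on fields with two Henselian valuations; for Noetherian domains compare Heinzer and Wiegand \cite{HW}.

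\begin{lemma}
\label{lemma-dense}
If $v_1, \ldots, v_r$ are distinct free valuations, then every nonzero ideal of $R$ is dense in $\prod K_{v_i}$. If $R$ has a free valuation and is not a field, then $R$ is not Henselian.
\end{lemma}

\begin{proof}
A suitable product of powers of units gives $u \in R^\times$ with $v_i(u) \neq 0$ for all $i$. One of $1 + u^2$ and $1 + u + u^2$ is a unit; call it $g$. Then $s = u/g$ is a unit with $v_i(s) = |v_i(u)| > 0$ for all $i$. If $a \in R$ and $0 \neq b \in \mathfrak{m}_R$, the elements $a/(b + s^N)$ of $R$ converge to $a/b$. So the closure of $R$ contains $K$, which is dense by weak approximation. Multiplying by a nonzero element gives the statement for ideals. For the last assertion choose $a \in \mathfrak{m}_R$ with $v_1(a) = -1$. Then $T^2 - T - a$ has no root in $K$.
\end{proof}

\begin{lemma}
\label{lemma-free}
\begin{enumerate}
\item Let $\mathfrak{p}$ be a prime of a Noetherian domain $R$ with $R \neq R_{\mathfrak{p}}$. Then $R_{\mathfrak{p}}$ has a free valuation which is nonnegative on $R$. In particular $R_{\mathfrak{p}}$ is not Henselian unless $\mathfrak{p} = 0$.
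\item Let $A$ be a Noetherian local ring and $C \subset \Spec(A)$ an irreducible component which is not Henselian. In every \'etale neighbourhood of $A$, the components over $C$ are not Henselian. In some \'etale neighbourhood, some component over $C$ has a free valuation.
\item A normal Noetherian local domain which is not Henselian has an \'etale neighbourhood with two distinct free valuations.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Choose a maximal ideal $\mathfrak{q} \not\subset \mathfrak{p}$ and a discrete valuation ring of the fraction field dominating $R_{\mathfrak{q}}$, see \stacks{00PH}.

2. Write $C = \Spec(D)$; the domain $D$ is not a field. A component over $C$ in an \'etale neighbourhood is the spectrum of $R_{\mathfrak{n}}$, where $R \supset D$ is a domain finite over $D$ and $\mathfrak{n}$ is maximal. If $R_{\mathfrak{n}}$ were Henselian, then $R = R_{\mathfrak{n}}$ by 1 and $D$ would be Henselian by (d).

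Next, there is a monic $F \in A[T]$ with a simple root in the residue field which does not lift to a root in $D$. Let $\mathfrak{n}$ be the corresponding maximal ideal of $A[T]/(F)$. Some irreducible component of $\Spec(D[T]/(F))$ through $\mathfrak{n}$ has a second closed point. Otherwise the localization of $D[T]/(F)$ at $\mathfrak{n}$ would be a direct factor, finite \'etale of degree one over $D$, and the root would lift. By 1, the \'etale neighbourhood $(A[T]/(F))_{\mathfrak{n}}$ has the required property.

3. By 2 we may assume our ring $A$ has a free valuation $v$. Choose $a \in \mathfrak{m}_A$ with $v(a) = -1$. Then $R = A[T]/(T^2 - T - a)$ is a domain, finite \'etale over $A$, with two maximal ideals. Its localization at one of them has a free valuation extending $v$, and by 1 it has a free valuation which is nonnegative on $R$. These differ on $a$.
\end{proof}

\section{A tower of covers}
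\label{section-tower}

In this section $A$ is a normal Noetherian local domain with fraction field $K$. We assume that $A$ has two distinct free valuations $v, v'$ and that it is not strongly pure. Fix a finite separable field extension $L/K$ such that $W_L$ is not affine.

We are going to build a tower of covers in which each step repairs the non-affineness of the previous \'etale locus and at the same time introduces a new copy of the non-affineness of $W_L$. The limit will be affine. The valuations $v, v'$ are used to ensure that there are no intermediate covers other than the ones in the tower. We begin with a standard form of Krasner's lemma.

\begin{lemma}
\label{lemma-krasner}
Let $R$ be a semi-local ring with Jacobson radical $J$ and Henselization $R^h$ along $J$. Let $F_0, F \in R[T]$ be monic of the same degree, with $F \equiv F_0 \bmod \delta^2 J$, where $\delta$ is the discriminant of $F_0$. Then $R^h[T]/(F) \cong R^h[T]/(F_0)$ as $R^h$-algebras.
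\end{lemma}

\begin{proof}
Let $\theta$ be the class of $T$ in $D = R^h[T]/(F_0)$. The element $u = F_0'(\theta)$ divides $\delta$. Hence $F(\theta) = u^2 j$ and $F'(\theta) = u\epsilon$ with $j \in JD$ and $\epsilon \in 1 + JD$. So $F(\theta + uS) = u^2(j + \epsilon S + S^2G(S))$ for some $G \in D[S]$. As $(D, JD)$ is Henselian, the polynomial in parentheses has a root $s \in JD$. The map $R^h[T]/(F) \to D$ sending $T$ to $\theta + us$ is surjective by Nakayama's lemma. It is bijective since both sides are free of the same rank.
\end{proof}

Given finite separable extensions $K = K_0 \subset K_1 \subset \cdots$, we write $R_n = A_{K_n}$ and $W_n = W_{K_n}$. We let $T_n$ be the set of places of $K_n$ above $v$ or $v'$. The local degree of such a place is taken over $K$.

\begin{prop}
\label{prop-tower}
There are such a tower and compatible points $e_n \in W_n$ above the closed point of $\Spec(A)$ with the following properties for all $n \geq 0$.
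\begin{enumerate}
\item The degrees $d_{n+1} = [K_{n+1} : K_n]$ form a strictly increasing sequence of primes.
\item There is a place $w_n \in T_n$ of local degree one which has a unique extension to $K_{n+1}$. All other places in $T_n$ split completely in $K_{n+1}$.
\item The morphism $W_{n+1} \to W_n$ is surjective.
\item The morphism $\Spec \Gamma(W_{n+1}, \cO) \to \Spec(R_n)$ has image in $W_n$.
\item The scheme $W_{n+1} \times_{W_n} \Spec(\cO_{W_n, e_n})$ is not affine.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose $K_n$ and $e_n$ are given and that $T_n$ contains two places of local degree one. This holds for $n = 0$. Put $R = R_n$. Write $W_n = D(f_1) \cup \cdots \cup D(f_r)$ with nonzero $f_j \in R$ and $e_n \in D(f_1)$. Property 4 says that the $f_j$ generate the unit ideal of $\Gamma(W_{n+1}, \cO)$.

\underline{Step 1.} There is a finite \'etale $K_n$-algebra $N$ of arbitrarily large prime degree $d$ such that 3, 4 and 5 hold with $W_N$ in place of $W_{n+1}$.

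Choose distinct primes $\ell, \ell'$ which are invertible in $A$ and exceed the orders of the $f_j$ along all height one primes of $R$. Put
$$
N_j = K_n[T]/(T^\ell - f_j), \qquad N' = K_n[T]/(T^{\ell'} - f_1), \qquad
N = \prod_{j=1}^r N_j \times (N_1 \otimes_K L) \times N_1^a \times (N')^b .
$$
As $a, b \geq 0$ vary, the degree of $N$ over $K_n$ takes all sufficiently large values. By Lemma \ref{lemma-lands}, $W_N$ consists of the points of $\Spec(A_N)$ which lie over $W_n$ and are \'etale over $R$. So by Lemma \ref{lemma-kummer}, $W_{N_j}$ is the inverse image of $D(f_j)$. This proves 3. Also $f_1$ is invertible on $W_{N'}$, and on $W_{N_1 \otimes L}$ by Lemma \ref{lemma-lands}. Thus on each piece of $W_N$ some $f_j$ is invertible, which proves 4. Finally, $O = \cO_{W_n, e_n}[T]/(T^\ell - f_1)$ is faithfully flat and ind-\'etale over $A$. Hence the part of $W_{N_1 \otimes L}$ over $\Spec(\cO_{W_n, e_n})$ is $W_L \times_A \Spec(O)$, which is not affine. This proves 5.

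\underline{Step 2.} Deforming $N$ to a field.

As $K_n$ is infinite, $N = K_n[T]/(F_0)$ for a monic $F_0 \in R[T]$ with discriminant $\delta \neq 0$. Let $J$ be the Jacobson radical of $R$. The ideal $\delta^2 J$ contains $\mathfrak{a}\beta_1 + \cdots + \mathfrak{a}\beta_m$ for a nonzero ideal $\mathfrak{a} \subset A$ and a basis $\beta_i$ of $K_n/K$. By Lemma \ref{lemma-dense} it is therefore dense in
$$
K_n \otimes_K (K_v \times K_{v'}) = \prod\nolimits_{w \in T_n} (K_n)_w .
$$
Choose $w_n \in T_n$ of local degree one. Being Eisenstein and being a product of distinct linear factors are nonempty open conditions on monic polynomials of degree $d$ over $(K_n)_w$. So there is a monic $F \equiv F_0 \bmod \delta^2 J$ of degree $d$ which is Eisenstein at $w_n$ and is a product of distinct linear factors at the other places in $T_n$. Put $K_{n+1} = K_n[T]/(F)$. This is a separable field extension satisfying 2, and it satisfies 1 if $d$ is large. The second place of local degree one in $T_n$ gives at least two such places in $T_{n+1}$.

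By Lemma \ref{lemma-krasner}, and since integral closure commutes with ind-\'etale base change, the $R^h$-algebras $R_{n+1} \otimes_R R^h$ and $A_N \otimes_R R^h$ are isomorphic. The isomorphism matches the inverse images of $W_{n+1}$ and $W_N$, by the description of these loci in Step 1. Properties 3, 4 and 5 can be checked after the faithfully flat base change $R \to R^h$, so they hold for $W_{n+1}$. By 3 we can choose $e_{n+1} \in W_{n+1}$ above $e_n$.
\end{proof}

Fix such a tower. By property 2, the local degrees of the places in $T_n$ belong to $\{1, d_1, \ldots, d_n\}$. For $n \geq 1$ the only place of local degree $d_n$ is the one above $w_{n-1}$.

\begin{lemma}
\label{lemma-subfields}
Let $L_m/K_m$ be a separable field extension of degree $c < d_{m+1}$. Then $L_n = L_m \otimes_{K_m} K_n$ is a field for $n \geq m$, and every finite extension of $L_m$ inside $\bigcup L_n$ is one of the $L_n$.
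\end{lemma}

\begin{proof}
The first statement holds because $c$ is prime to $[K_n : K_m]$. Let $L_m \subset M \subset L_n$ with $n > m$ and $M \not\subset L_{n-1}$. We have to show $M = L_n$. Since $[L_n : L_{n-1}] = d_n$ is prime, $ML_{n-1} = L_n$.

Let $k$ be the completion of $K$ at the place below $w_{n-1}$, and let $k^s$ be its separable closure. For a $K$-embedding $\tau : L_n \to k^s$ and a field $K \subset E \subset L_n$, put $\deg_\tau E = [k\tau(E) : k]$. Exactly one embedding of $K_{n-1}$ induces $w_{n-1}$, and its image lies in $k$. Extend it to $\sigma : L_n \to k^s$. Then $\deg_\sigma K_n = d_n$, so $d_n$ divides $\deg_\sigma L_n$. On the other hand
$$
[k\sigma(L_n) : k\sigma(M)] \leq \deg_\sigma L_{n-1} \leq c < d_n .
$$
Hence $d_n$ divides $\deg_\sigma M$.

Now let $\tau$ be any embedding which agrees with $\sigma$ on $M$. Then $d_n$ divides $\deg_\tau L_n$, and hence divides $\deg_\tau K_n$ because $[L_n : K_n] = c$. So $\tau$ induces $w_{n-1}$ on $K_{n-1}$, which forces $\tau = \sigma$ on $K_{n-1}$. Since $MK_{n-1} = ML_{n-1} = L_n$ we get $\tau = \sigma$. As $L_n/M$ is separable, it follows that $M = L_n$.
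\end{proof}

\begin{prop}
\label{prop-example}
The normal domain $B = \bigcup_n \Gamma(W_n, \cO)$ is weakly \'etale over $A$. No faithfully flat \'etale $B$-algebra is ind-\'etale over $A$.
\end{prop}

\begin{proof}
The morphism $\Spec \Gamma(W_n, \cO) \to \Spec(R_n)$ is an isomorphism over $W_n$. By property 4 the transition maps of the system $\Spec \Gamma(W_n, \cO)$ factor through the $W_n$, so $\Spec(B) = \lim W_n$. In particular the local rings of $B$ are filtered colimits of local rings of the $W_n$, and $B$ is weakly \'etale. By property 3 each $\Spec(B) \to W_n$ is surjective. The $e_n$ define a point $e \in \Spec(B)$.

Suppose $C$ is faithfully flat and \'etale over $B$, and ind-\'etale over $A$. Choose $z \in \Spec(C)$ above $e$. We have $\Spec(C) = V \times_{W_m} \Spec(B)$ for some $m$ and some separated \'etale $V \to W_m$ of finite type. Increasing $m$, we may assume $d_{m+1}$ exceeds the generic degree of $V \to W_m$. Replace $V$ by the connected component containing the image of $z$, and $C$ by the corresponding direct factor. Then $V$ is integral, and Lemma \ref{lemma-subfields} applies to its function field $L_m$. So $V_n = V \times_{W_m} W_n$ is integral with function field $L_n$, and $C$ is a domain with fraction field $\bigcup L_n$. The morphisms $\Spec(C) \to V_n$ are surjective.

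For $n \geq m$ let $z_n \in V_n$ be the image of $z$. The scheme $V_{n+1} \times_{V_n} \Spec(\cO_{V_n, z_n})$ is a faithfully flat base change of the one in property 5, so it is not affine. As $V_n$ is separated, $V_{n+1}$ is not affine.

Since $C$ is ind-\'etale, $\Spec(C) \to V_{m+1}$ factors through a connected affine scheme $U$ which is \'etale over $A$. By Lemma \ref{lemma-subfields} the function field of $U$ is $L_n$ for some $n > m$. Thus $U$ and $V_n$ are both open subschemes of $W_{L_n}$. The image of $\Spec(C)$ in $W_{L_n}$ is $V_n$, so $V_n \subset U$. Conversely $U$ maps to $V$, and it maps to $W_n$ by Lemma \ref{lemma-lands}. This gives a morphism $U \to V_n$ which is the identity on function fields, so $U \subset V_n$. Hence $V_n = U$ is affine, a contradiction.
\end{proof}

\section{Necessity of purity}

To treat rings with several branches we transplant the construction of \stacks{09AP}, which twists a profinite set around a cycle of components.

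\begin{lemma}
\label{lemma-branches}
Let $A$ be a reduced Noetherian local ring which satisfies (E) and whose spectrum has no Henselian component. Then $A$ is geometrically unibranch at its closed point.
\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{lemma-free}.2 the hypotheses pass to \'etale neighbourhoods, so we may assume $\Spec(A)$ is reducible \stacks{06DM}. Write $\Spec(A) = X_1 \cup X_2$, where the $X_i$ are nonempty unions of components with no component in common. Applying Lemma \ref{lemma-free}.2 twice, we may assume each $X_i$ contains a component $C_i$ with a free valuation $v_i$. Let $I_i$ be the radical ideal of $X_i$. By Lemma \ref{lemma-dense} there are $a_1 \in I_2$ and $a_2 \in I_1$ with $v_i(a_i|_{C_i}) = -1$. Put
$$
\tilde{A} = A[T]/(T^2 - T - a_1 - a_2), \qquad \tilde{A}_i = \tilde{A}/I_i\tilde{A}, \qquad \tilde{X}_i = \Spec(\tilde{A}_i).
$$
The ring $\tilde{A}$ is finite \'etale over $A$, so it satisfies (E). The double cover $\tilde{X}_i \to X_i$ has no section over $C_i$, so $\tilde{X}_i$ is connected. On the other hand $\tilde{X}_1 \cap \tilde{X}_2$ is the disjoint union of the nonempty closed subschemes $Y$ and $Y'$ on which $T = 0$ and $T = 1$.

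Let $\Lambda = \mathbf{Z} \cup \{\infty\}$ be the one-point compactification of $\mathbf{Z}$. Let $B_i$ be the ring of locally constant functions $\Lambda \to \tilde{A}_i$. Glue $B_1$ and $B_2$ by the identity over $Y$ and by the shift $\lambda \mapsto \lambda + 1$ over $Y'$. By Lemma \ref{lemma-gluing} we obtain a weakly \'etale $\tilde{A}$-algebra $B$, which must be ind-\'etale. Choose an \'etale $\tilde{A}$-algebra $E$ and a map $E \to B$ such that the characteristic function of $\{0\}$ is in the image of $E \otimes \tilde{A}_1 \to B_1$. Each $\lambda \in \mathbf{Z}$ gives sections $\tau_i(\lambda)$ of $\Spec(E)$ over $\tilde{X}_i$, with
$$
\tau_1(\lambda)|_Y = \tau_2(\lambda)|_Y, \qquad \tau_1(\lambda)|_{Y'} = \tau_2(\lambda + 1)|_{Y'} .
$$
Two sections over the connected scheme $\tilde{X}_i$ which agree at one point are equal. In particular there are only finitely many sections. It also follows that $\tau_1(\lambda) = \tau_1(\mu)$ if and only if $\tau_1(\lambda + 1) = \tau_1(\mu + 1)$. By the choice of $E$ we have $\tau_1(0) \neq \tau_1(\mu)$ for $\mu \neq 0$. So the $\tau_1(\lambda)$ are pairwise distinct, a contradiction.
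\end{proof}

\begin{proof}[Proof of the ``only if'' direction of Theorem \ref{thm-main}]
Assume $A$ satisfies (E). As before we may assume $X$ is connected and reduced.

\underline{Step 1.} The scheme $X \setminus Z$ is strongly pure.

Let $x \in X \setminus Z$ be a point which is not a generic point. The ring $\cO_{X,x}$ satisfies (E), and its spectrum has no Henselian component by Lemma \ref{lemma-free}.1. Lemma \ref{lemma-branches} shows that $X \setminus Z$ is geometrically unibranch. Hence the normalization $R$ of $\cO_{X,x}$ is a local domain, which satisfies (E) by Lemma \ref{lemma-invariance} and is not Henselian by (d). By Lemma \ref{lemma-free}.3 it has an \'etale neighbourhood $R_1$ with two free valuations. If $R$ were not strongly pure, then Proposition \ref{prop-example} would apply to $R_1$ and show that $R_1$ does not satisfy (E). This contradicts (a).

\underline{Step 2.} The scheme $X'$ is strongly pure.

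As $X'$ has no Henselian component, by Step 1 it suffices to show that its coordinate ring $A'$ satisfies (E). Let $X_h = \Spec(A_h)$ be the reduced union of the Henselian components. We may assume both $X'$ and $X_h$ are nonempty. By Step 1 and connectedness, $X' \cap X_h = \Spec(A_0)$ is Artinian with underlying set $Z$. Let $B'$ be weakly \'etale over $A'$. Then $B' \otimes A_0$ is a filtered colimit of finite \'etale $A_0$-algebras by (b) and Lemma \ref{lemma-invariance}, so it lifts to $A_h$. By Lemma \ref{lemma-gluing} we have $B' = B \otimes_A A'$ for a weakly \'etale $A$-algebra $B$. Since $B$ is ind-\'etale, so is $B'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-local}]
We may assume $A$ is a domain. By Theorem \ref{thm-main} and Lemma \ref{lemma-free}.1, some localization $A_{\mathfrak{p}}$ is neither Henselian nor strongly pure. Let $A_1$ be an \'etale neighbourhood of $A_{\mathfrak{p}}$ with two free valuations, and let $B$ be the $A_1$-algebra of Proposition \ref{prop-example}. Then $B$ is weakly \'etale over $A$. By (a), a $B$-algebra which is ind-\'etale over $A$ is also ind-\'etale over $A_1$.
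\end{proof}

\section{Surfaces and quadric cones}

Let $A = \mathbf{C}[x_0, \ldots, x_n]/(q)$ with $q = x_0^2 + \cdots + x_n^2$. The Lie algebra $\mathfrak{g} = \mathfrak{so}_{n+1}$ acts on $A$ by derivations of degree zero. Put $\theta = \sum x_i\partial_i$ and $\Delta = \sum \partial_i^2$. We will also use the classical operators
$$
P_i = x_i\Delta - (2\theta + n - 1)\partial_i
$$
of degree $-1$; see \cite{LSS} for their place in the ring of differential operators on the cone. Modulo $q$, both $x_i\Delta(qf)$ and $(2\theta + n - 1)\partial_i(qf)$ equal $x_i(4\theta + 2n + 2)f$. So $P_i$ is a differential operator on $A$. From $x_i\theta = (\theta - 1)x_i$ we obtain the identity
\begin{equation}
\label{equation-operators}
\sum\nolimits_i x_iP_i = -\theta(2\theta + n - 3)
\end{equation}
of differential operators on $A$.

\begin{prop}
\label{prop-quadric}
If $n \geq 4$, then $A$ is strongly pure.
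\end{prop}

\begin{proof}
Let $L$ be a finite extension of the fraction field $K$ and put $Y = \Spec(A_L)$. It suffices to show that $W = W_L \times_Y \Spec(\cO_{Y,y})$ is affine for each $y \in Y$. This is clear if $y \in W_L$. It follows from \stacks{0ECD} if $y$ is not above the vertex. So assume $y$ is above the vertex and $y \notin W_L$. Then $W$ has no point above the vertex, and the opens $W[1/x_i]$ are affine. We will be done if the $x_i$ generate the unit ideal of $H = \Gamma(W, \cO)$. Suppose they do not. Differential operators extend uniquely along \'etale morphisms, so $\mathfrak{g}$ and the $P_i$ act on $L$ and preserve $H$.

\underline{Step 1.} Expansion in fractional power series.

Choose a valuation ring of $L$ which contains $H$ and in which the $x_i$ are nonunits. After renumbering, it contains $x_i/x_0$ for all $i$. Then $t = x_0$ is a nonunit of $H' = H[x_1/x_0, \ldots, x_n/x_0]$. The subring $A[x_1/x_0, \ldots, x_n/x_0]$ is $\cO(Q_0)[t]$, where $Q_0$ is the chart $x_0 \neq 0$ of the projective quadric $Q$. The ring $H'$ and its ideal $tH'$ are $\mathfrak{g}$-stable. Let $\mathfrak{q}$ be a minimal prime over $tH'$. In a $\mathbf{Q}$-algebra the minimal primes over a differential ideal are differential, so $\mathfrak{q}$ is $\mathfrak{g}$-stable. Since $\mathfrak{g}$ spans the tangent spaces of $Q_0$, the ring $\cO(Q_0)$ has no nonzero $\mathfrak{g}$-stable prime. Hence $\mathfrak{q} \cap \cO(Q_0)[t] = (t)$. A valuation ring of $L$ dominating $H'_{\mathfrak{q}}$ therefore extends the $t$-adic valuation of $K = \mathbf{C}(Q)(t)$. This gives a finite extension $\kappa/\mathbf{C}(Q)$, an integer $e \geq 1$, and a $K$-embedding
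$$
L \subset \kappa((t^{1/e})) \quad \text{with} \quad H \subset \kappa[[t^{1/e}]] .
$$

A differential operator of degree $b$ on $A$ is $t^b$ times a polynomial in $\theta = t\partial_t$ whose coefficients are differential operators on $\mathbf{C}(Q)$. So it acts termwise on $\kappa((t^{1/e}))$, extending its action on $L$, and it maps $\kappa t^a$ into $\kappa t^{a+b}$. Let $V_a \subset \kappa t^a$ be the space of degree $a$ terms of the elements of $H \cap t^a\kappa[[t^{1/e}]]$. Then
$$
V_a = 0 \text{ for } a < 0, \qquad \mathfrak{g}V_a \subset V_a, \qquad P_iV_a \subset V_{a-1} .
$$

\underline{Step 2.} We have $V_0 = \mathbf{C}$.

Write $V_0 = H/\mathfrak{p}$, and note that the prime $\mathfrak{p}$ contains all the $x_i$. Let $r$ be the transcendence degree of $V_0$ over $\mathbf{C}$. The forms $df$ with $f \in V_0$ span an $r$-dimensional subspace of $\Omega_{\kappa/\mathbf{C}}$, which is stable under Lie derivatives by $\mathfrak{g}$. It defines a $\mathfrak{g}$-stable subbundle of the cotangent bundle on a suitable model $Q'$ of $\kappa$ which is \'etale over $Q$. The fibre of this subbundle at $z \in Q'(\mathbf{C})$ is preserved by the elements of $\mathfrak{g}$ which vanish at $z$. These include a copy of $\mathfrak{so}_{n-1}$ acting on the cotangent space by its standard representation, which is irreducible because $n \geq 4$. Hence $r = 0$ or $r = n - 1$.

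Suppose $r = n - 1$. As $H$ has transcendence degree $n$, the prime $\mathfrak{p}$ has height one. Now $H$ is a Krull domain, being the intersection of the local rings of $W$ at the points of codimension one. So $H_{\mathfrak{p}}$ is one of these local rings. This is impossible, since $W$ has no point above the vertex. Thus $r = 0$ and $V_0 = \mathbf{C}$.

\underline{Step 3.} Conclusion.

For $a > 0$ the right hand side of (\ref{equation-operators}) acts on $\kappa t^a$ by the nonzero scalar $-a(2a + n - 3)$. Therefore $V_a \subset \sum x_iV_{a-1}$. By induction $V_a = 0$ if $a$ is not an integer, and $V_a$ is the degree $a$ part of $A$ if $a$ is an integer. Subtracting leading terms one at a time, we see that $H$ is contained in the completion $\hat{A} \subset \kappa[[t^{1/e}]]$ of $A$ at the vertex. The resulting map $\cO_{Y,y} \to \hat{A}$ is local, so it induces a retraction of $\hat{A} \to \hat{\cO}_{Y,y}$. But $\hat{\cO}_{Y,y}$ is a domain, as $Y$ is normal and excellent, and it is finite over $\hat{A}$. Hence $\hat{A} = \hat{\cO}_{Y,y}$ and $y \in W_L$, a contradiction.
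\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-examples}]
By Theorem \ref{thm-main} and Lemma \ref{lemma-free}.1, a finitely generated $\mathbf{C}$-algebra $A$ satisfies (E) if and only if $X = \Spec(A)$ is strongly pure.

1. Smooth varieties are strongly pure by \stacks{0ECD}. Conversely, assume $X$ is strongly pure. A finite quotient singularity is \'etale locally of the form $Y/G$ with $Y$ smooth and $G$ acting freely in codimension one. Then $Y \to X$ is \'etale by Corollary \ref{corollary-finite-type}, so $X$ is smooth. Now let $x$ be a closed point of a surface $X$. A finite \'etale cover of the punctured spectrum of $\cO_{X,x}^h$ spreads out and normalizes to a finite cover of a scheme \'etale over $X$, which is \'etale in codimension one. By Corollary \ref{corollary-finite-type} this cover is \'etale. So the local \'etale fundamental group at $x$ is trivial. By Mumford's theorem \cite{Mumford}, in the form proved by Flenner \cite{Flenner}, a normal complex surface is smooth at such a point.

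2. For $n = 1$ the ring is not unibranch. For $n = 2$ apply part 1. For $n = 3$ a small resolution is \'etale in codimension one but not \'etale, so Corollary \ref{corollary-finite-type} shows that $A$ is not strongly pure. For $n \geq 4$ use Proposition \ref{prop-quadric}.
\end{proof}

\begin{corollary}
\label{corollary-lift}
Let $A$ be a quotient of an excellent regular ring. Then every weakly \'etale $A$-algebra lifts along every surjection $R \to A$ to a weakly \'etale $R$-algebra if and only if the schemes $X'$ and $X \setminus Z$ of Theorem \ref{thm-main} are strongly pure. In particular lifting fails for every singular normal affine surface over $\mathbf{C}$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm-main} we have to show that the lifting property is equivalent to (E). Ind-\'etale algebras lift along all surjections \cite[Lemma 2.2.12]{BS}. For the converse take $R$ excellent and regular. Then $R$ is strongly pure by \cite[Theorem 4.1]{Zelich}, so it satisfies (E). Hence every weakly \'etale $A$-algebra which lifts to $R$ is ind-\'etale.
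\end{proof}

\begin{thebibliography}{EGA67}

\bibitem[BS15]{BS}
Bhargav Bhatt and Peter Scholze.
\newblock The pro-\'etale topology for schemes.
\newblock {\em Ast\'erisque}, (369):99--201, 2015.

\bibitem[dJO22]{dJO}
Aise Johan de~Jong and Noah Olander.
\newblock On weakly \'etale morphisms.
\newblock arXiv:2202.05875, 2022.

\bibitem[EGA67]{EGA}
Alexander Grothendieck and Jean Dieudonn\'e.
\newblock \'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie.
\newblock {\em Publ. Math. IH\'ES}, 32:5--361, 1967.

\bibitem[Fer03]{Ferrand}
Daniel Ferrand.
\newblock Conducteur, descente et pincement.
\newblock {\em Bull. Soc. Math. France}, 131(4):553--585, 2003.

\bibitem[Fle75]{Flenner}
Hubert Flenner.
\newblock Reine lokale Ringe der Dimension zwei.
\newblock {\em Math. Ann.}, 216:253--263, 1975.

\bibitem[GR03]{GR}
Ofer Gabber and Lorenzo Ramero.
\newblock {\em Almost ring theory}, volume 1800 of {\em Lecture Notes in Mathematics}.
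\newblock Springer, 2003. Numbering as in arXiv:math/0201175.

\bibitem[HW89]{HW}
William Heinzer and Sylvia Wiegand.
\newblock Prime ideals in two-dimensional polynomial rings.
\newblock {\em Proc. Amer. Math. Soc.}, 107(3):577--586, 1989.

\bibitem[LSS88]{LSS}
Thierry Levasseur, S.~Paul Smith, and J.~Toby Stafford.
\newblock The minimal nilpotent orbit, the Joseph ideal, and differential operators.
\newblock {\em J. Algebra}, 116(2):480--501, 1988.

\bibitem[Mum61]{Mumford}
David Mumford.
\newblock The topology of normal singularities of an algebraic surface and a criterion for simplicity.
\newblock {\em Publ. Math. IH\'ES}, 9:5--22, 1961.

\bibitem[Sta26]{stacks-project}
The {Stacks Project Authors}.
\newblock \textit{Stacks Project}.
\newblock \url{https://stacks.math.columbia.edu}, 2026.

\bibitem[Zel26]{Zelich}
Ivan Zelich.
\newblock Affineness of the maximal \'etale locus.
\newblock arXiv:2603.17760, 2026.

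\end{thebibliography}

\end{document}
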